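# One test function for the elementwise error of two-dimensional total variation denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2026) bounded the error of two-dimensional total variation denoising at each pixel by a bias term, a corner term and a side term. We give a short, self-contained proof. The deterministic bound comes from testing optimality against one function, a power of a cutoff restricted to a level set. It needs no comparison principle and no recursion. A direct chaining argument gives the Gaussian estimate. The proof covers the full range of the regularization parameter, applies directly to rectangles, and removes one logarithm from the side term for the global estimator.

## 1. Results and prior work

### Setting

Write $L_u=\log(eu)$ and $y(S)=\sum_{v\in S}y_v$. The symbol $\lesssim$ hides universal constants only. For $k=1,2$, a *$k$-edge* is a pair $\{v,v+e_k\}\subset\mathbb Z^2$, and $P_k(S)$ is the number of $k$-edges with exactly one endpoint in $S$.

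Let $R=[m_1]\times[m_2]$ and $m=\min(m_1,m_2)$. The distances of $v$ to the sides of $R$ are $d_k(v)=\min\{v_k,\,m_k+1-v_k\}$. For $y\in\mathbb R^R$, Zhang's fluctuation parameter is
$$
D(y)=\max_{\varnothing\ne S\subseteq R}\frac{|y(S)|}{\sqrt{P_1(S)P_2(S)}}.
$$
For $\lambda>0$, a *local estimate* with data $y$ is the minimizer $x\in\mathbb R^R$ of
$$
J(x)=\sum_{v\in R}(y_v-x_v)^2+\lambda\sum_{\text{edges }\{v,w\}\subseteq R}|x_v-x_w|+\lambda\sum_{\{v,w\}\in\mathcal B,\ v\in R}|x_v-b_w|.
$$
Here $\mathcal B$ is any set of edges leaving $R$, and the exterior values $b_w$ are arbitrary.

### The main theorem

The main theorem of [1] has a deterministic form and a statistical form. We prove both.

**Theorem 1.** *Let $x$ be a local estimate with $\lambda\ge D=D(y)$. Let $p\in R$, $r_k=d_k(p)$ and $q=\log(e|R|)$. Then*
$$
|x_p|\le\frac{4\lambda}{m}+\min\left\{2D,\ 22q\left(\frac{D}{\sqrt{r_1r_2}}+\frac{D^2}{\lambda\min(r_1,r_2)}\right)\right\}.
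$$

For a square, $22q\le44L_m$. So this contains [1, Theorem 3.1], which has $256L_m$ in that place.

Now observe $\theta+\varepsilon$ on $[n]^2$, where $n\ge2$ and the $\varepsilon_v$ are independent $N(0,\sigma^2)$. The *global estimator* $\hat\theta^\lambda$ minimizes $J$ on $[n]^2$ with these data and $\mathcal B=\varnothing$. For $0<\delta<1$ put
$$
\kappa=C_DL_n^{3/4}+\sqrt{\tfrac12\log(1/\delta)},
$$
where $C_D$ is a sufficiently large universal constant.

**Theorem 2.** *With probability at least $1-\delta$ we have $D(\varepsilon)\le\sigma\kappa$. On this event, for every $\lambda\ge\sigma\kappa$, every rectangle $R\subseteq[n]^2$ on which $\theta$ is constant, and every $p\in R$,*
$$
|\hat\theta^\lambda_p-\theta_p|\le\frac{4\lambda}{m}+44L_n\left(\frac{\sigma\kappa}{\sqrt{r_1r_2}}+\frac{\sigma^2\kappa^2}{\lambda\min(r_1,r_2)}\right),
$$
*where $m,r_1,r_2$ are measured in $R$.*

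This contains [1, Theorem 1.1] and its formal version [1, Corollary 4.1], whose last term has $L_n^2$ instead of $L_n$.

### Previous work

Elementwise bounds in one dimension are due to Zhang and Chatterjee [2]. Global risk bounds in two dimensions were proved by Hütter and Rigollet [3] and by Chatterjee and Goswami [4]. Chatterjee and Ghoshal [5] give exact min–max formulas for the fitted values on any graph. To my knowledge, [1] contains the only previous proof of the two-dimensional elementwise bound.

The exponent $3/4$ in $\kappa$ goes back to Leighton and Shor [6]. Zhang imports it from Ding and Wirth [7], who build on Talagrand's work [8]. Sharp asymptotics for an isotropic analogue are in [9].

### What is new

The main new step is the choice of test function in Section 2. It makes every boundary term a multiple of the test function's total mass, which then cancels.

| Ingredient of the proof in [1] | Here |
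|---|---|
| Extremal solutions and a comparison principle (Lemma A.1) | Not needed |
| Boundary-crossing inequality on each subrectangle (Lemma C.1) | One summation by parts |
| Two-parameter recursion on nested rectangles, in three cases (Lemma C.2) | One use of Hölder's inequality |
| Reduction from rectangles to squares (Lemma E.1) | Not needed |
| Ding–Wirth theorem, lattice stretching and a maximum over stretch ratios (Appendix B) | One explicit chaining argument |

Apart from elementary analysis, the only outside result we use is Gaussian concentration for Lipschitz functions.

Several ideas are borrowed. Perturbing a minimizer on a level set is classical; see [10, 5, 1]. The parameter $D$ and its splitting between the two directions are Zhang's. The function $z$ in Section 2 is an interpolating vector in the spirit of [11]. Powers of cutoffs are a standard device in elliptic regularity. Encoding contours by Fourier coefficients is Talagrand's idea, and Lemma 4 is a direct proof of a known consequence of his ellipsoid theorem [8].

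Section 4 is not needed for the main theorem. It gives short derivations of Zhang's level-set theorem and risk upper bound. The lower bounds in [1] are separate results and are not reproved here.

## 2. Proof of Theorem 1

Let $A\subseteq R$, and let $f:\mathbb Z^2\to[0,\infty)$ vanish outside $A$. Call an edge *cut* if it joins $A$ to $R\setminus A$. All other edges, including those leaving $R$, are *uncut*. Put $\nabla_kf(v)=f(v+e_k)-f(v)$ and
$$
G_k=\sum_{\text{cut }k\text{-edges}}|\nabla_kf|,\qquad U_k=\sum_{\text{uncut }k\text{-edges}}|\nabla_kf|,\qquad F=\sum_vf(v).
$$

**Lemma 3.** *If $x_v>x_w$ for every cut edge $\{v,w\}$ with $v\in A$, then*
$$
\langle x,f\rangle\le\langle y,f\rangle+\frac\lambda2\sum_{k=1}^2(U_k-G_k).
$$

*Proof.* Replace $x$ by $x-sf$ with $s>0$ small. The absolute difference across a cut edge falls by $s|\nabla_kf|$. Across any other edge it rises by at most $s|\nabla_kf|$. Hence
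$$
0\le J(x-sf)-J(x)\le2s\langle y-x,f\rangle+s^2\|f\|_2^2+\lambda s\sum_k(U_k-G_k).
$$
Divide by $2s$ and let $s\to0$. ∎

Varying the single coordinate $x_p$ in $J$ gives
$$
|x_p-y_p|\le2\lambda.\tag{1}
$$
Since $|y_p|\le2D\le2\lambda$, this proves Theorem 1 when $m=1$. Assume $m\ge2$. By symmetry, it suffices to bound $x_p$ from above when $r_1\le r_2$. Take
$$
A=\{v\in R:x_v\ge x_p\}.
$$

**Step 1: the noise.** Let $\beta_1,\beta_2\in[0,\lambda]$ satisfy $\beta_1\beta_2=D^2$. By AM–GM, $y(S)\le\frac12\sum_k\beta_kP_k(S)$ for every $S\subseteq R$. Take $S=\{f>s\}$ and integrate over $s>0$ to get
$$
\langle y,f\rangle\le\tfrac12\sum_k\beta_k(U_k+G_k).
$$
Since $\langle x,f\rangle\ge x_pF$, Lemma 3 gives
$$
x_pF\le\sum_{k=1}^2\Big[\beta_kU_k+\frac{\lambda-\beta_k}{2}\,(U_k-G_k)\Big].\tag{2}
$$

**Step 2: the test function.** Let $\varphi=0$ outside $R$, and set
$$
\varphi(v)=\min\Big\{1,\ \frac{2d_1(v)}{r_1},\ \frac{2d_2(v)}{r_2}\Big\}\quad(v\in R),\qquad f=\varphi^q\,\mathbf 1_A.
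$$
The formula for $\varphi$ also holds at the outside neighbours of $R$, where it gives $0$. On an uncut edge that meets $A$, we have $f=\varphi^q$ at both ends. On the other uncut edges, $f$ vanishes. We claim that
$$
\text{(a)}\quad U_k-G_k\le\frac4m\,F,\qquad\qquad\text{(b)}\quad U_k\le\frac{4eq}{r_k}\,F.
$$

*Proof of (a).* Let $z(i)$ be $2-4i/m_k$ clipped to $[-1,1]$. From $v$ to $v+e_k$, the function $\varphi$ can increase only if $v_k<r_k/2$. In that case $4v_k<2r_k\le m_k+1$, so $v_k\le m_k/4$ and $z(v_k)=1$. Likewise, $\varphi$ can decrease only if $m_k-v_k<r_k/2$, and then $z(v_k)=-1$.

Thus $z(v_k)\nabla_kf(v)$ equals $|\nabla_kf(v)|$ on uncut edges. On cut edges it is at least $-|\nabla_kf(v)|$. Summing by parts,
$$
U_k-G_k\le\sum_vz(v_k)\nabla_kf(v)=\sum_v\big(z(v_k-1)-z(v_k)\big)f(v)\le\frac{4F}{m}.
$$

*Proof of (b).* On an uncut $k$-edge that meets $A$, the larger value of $\varphi$ is taken at an endpoint $v\in A$, and $\varphi$ changes by at most $2/r_k$. So $f$ changes by at most $(2q/r_k)\,\varphi(v)^{q-1}$. Each vertex lies on two $k$-edges, so Hölder's inequality gives
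$$
U_k\le\frac{4q}{r_k}\sum_{v\in A}\varphi(v)^{q-1}\le\frac{4q}{r_k}\,|R|^{1/q}F^{1-1/q}\le\frac{4eq}{r_k}\,F.
$$
The last step uses $|R|^{1/q}\le e$ and $F\ge f(p)=1$.

**Step 3: conclusion.** Insert (a) and (b) in (2) and cancel $F$:
$$
x_p\le\frac{4\lambda}m+4eq\Big(\frac{\beta_1}{r_1}+\frac{\beta_2}{r_2}\Big).
$$
Choose
$$
\beta_1=\max\{D^2/\lambda,\ D\sqrt{r_1/r_2}\},\qquad\beta_2=\min\{\lambda,\ D\sqrt{r_2/r_1}\}.
$$
These have product $D^2$, and both are at most $\lambda$. Moreover,
$$
\frac{\beta_1}{r_1}+\frac{\beta_2}{r_2}\le\frac{2D}{\sqrt{r_1r_2}}+\frac{D^2}{\lambda r_1}.
$$
As $8e<22$, this gives the second entry of the minimum in Theorem 1.

For the first entry, take $\varphi=\mathbf 1_R$ instead, so that $f=\mathbf 1_A$. The proof of (a) is unchanged. Now $U_k$ counts the $k$-edges from $A$ that leave $R$, so $U_k\le F$ because $m\ge2$. With $\beta_1=\beta_2=D$, inequality (2) gives $x_p\le4\lambda/m+2D$. ∎

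## 3. Proof of Theorem 2

Suppose $\theta$ is constant on $R$. Freeze $\hat\theta^\lambda$ outside $R$ and subtract that constant. This shows that $(\hat\theta^\lambda-\theta)|_R$ is a local estimate with data $\varepsilon|_R$. Since $D(\varepsilon|_R)\le D(\varepsilon)$ and $q\le2L_n$, the error bound follows from Theorem 1.

It remains to bound $D(\varepsilon)$. We may assume $\sigma=1$. Below, $\|\cdot\|$ is the $\ell^2$ norm.

**Lemma 4.** *Let $K\ge1$ be an integer. Let $T\ni0$ be a finite set of sequences $c=(c_j)_{j\ge1}$ in $\mathbb R^2$, each with $\sum_jj^2|c_j|^2\le1$, at mutual distances at least $5\cdot4^{-K}$. Let $(X_c)_{c\in T}$ be a centred Gaussian process with $X_0=0$ and*
$$
\mathbb E(X_c-X_{c'})^2\le2\|c-c'\|.
$$
*Then $\max_T|X_c|\lesssim K^{3/4}$ with probability at least $1-e^{-K}$.*

*Proof.* For $0\le l\le K$ put $h_l=8^{-l}K^{-1/2}$. Give each $c\in T$ a label $w^l$ as follows. For $j<4^l$, let $w^l_j\in\mathbb Z^2$ be $c_j/h_l$ with both coordinates rounded toward zero. For $j\ge4^l$, let $w_j^l=0$. Note that $w^l$ determines $w^{l-1}$.

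The rounding errors $a_l=\|c-h_lw^l\|$ satisfy
$$
\sum_{l=0}^K16^la_l^2\le\sum_{l=0}^K\Big(\frac2K+16^l\sum_{j\ge4^l}|c_j|^2\Big)\le4+\frac{16}{15}<6.\tag{3}
$$
Let $\pi_lc$ be the point of $T$ nearest to $h_lw^l$, with ties broken by a fixed order. Then $\|c-\pi_lc\|\le2a_l$. We have $\pi_0c=0$, and $\pi_Kc=c$ by (3) and the separation of $T$.

Fix a constant $B\ge2$ with $\sum_{w\in\mathbb Z^2}e^{-|w|^{1/2}}\le e^B$. Give the label $w^l$ the cost
$$
H_l=B(4^l+K)+\sum_j|w^l_j|^{1/2}.
$$
The sum of $e^{-H_l}$ over all possible labels of level $l$ is then at most $e^{-2K}$. For each $c$, the bound $|w_j^l|\le|c_j|/h_l$ gives
$$
\begin{aligned}
\sum_{l=1}^K4^{-l}H_l&\lesssim K+K^{1/4}\sum_{j<4^K}|c_j|^{1/2}\sum_{l:\,4^l>j}4^{-l/4}\\
&\lesssim K+K^{1/4}\sum_{j<4^K}\big(j^2|c_j|^2\big)^{1/4}j^{-3/4}\ \lesssim\ K.
\end{aligned}\tag{4}
$$
The last step uses Hölder's inequality and $\sum_{j<4^K}1/j\lesssim K$.

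The increment $\Delta_l=X_{\pi_lc}-X_{\pi_{l-1}c}$ depends on $c$ only through $w^l$. The inequality $\Delta_l^2\le2H_l\operatorname{Var}\Delta_l$ fails with probability at most $2e^{-H_l}$. So it holds for all levels and labels at once, except with probability at most $2Ke^{-2K}\le e^{-K}$.

On that event, use $\operatorname{Var}\Delta_l\le4(a_l+a_{l-1})$ and Cauchy–Schwarz:
$$
|X_c|\le\sum_{l=1}^K|\Delta_l|\lesssim\Big(\sum_{l=0}^K4^la_l\Big)^{1/2}\Big(\sum_{l=1}^K4^{-l}H_l\Big)^{1/2}\lesssim K^{1/4}K^{1/2}.
$$
The last step uses (4) and the bound $\sum_l4^la_l\le\sqrt{6(K+1)}$, which follows from (3). ∎

**Reduction to contours.** Identify each vertex with the unit square centred at it. Orient the boundary of $S\subseteq[n]^2$ with $S$ on its left. In-degree equals out-degree at each corner, so the boundary splits into edge-disjoint simple closed curves. Let $S_i\subseteq[n]^2$ be the sets they enclose.

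Adding winding numbers gives $\mathbf 1_S=\sum_i\pm\mathbf 1_{S_i}$. Also $P_k(S)=\sum_iP_k(S_i)$, so by Cauchy–Schwarz
$$
\sum_i\sqrt{P_1(S_i)P_2(S_i)}\le\sqrt{P_1(S)P_2(S)}.
$$
Hence the maximum defining $D(\varepsilon)$ may be restricted to sets bounded by one simple closed curve. Choose a starting corner on each such curve. Group these sets into classes according to $P_1$, $P_2$ and the starting corner. There are at most $(n+1)^6$ classes.

**One class.** Move the starting corner to the origin and apply $(u_1,u_2)\mapsto(u_1/P_2,\,u_2/P_1)$. This divides areas by $P_1P_2$ and gives every curve in the class length $2$. Parametrize the curve of $S$ over $[0,1]$ at speed $2$, and expand it as
$$
\gamma_S(t)=\sum_{j\ge1}c_j(S)\sqrt2\sin(\pi jt).
$$
Since $\gamma_S(0)=\gamma_S(1)=0$, Parseval's identity for $\gamma_S'$ gives $\sum_jj^2|c_j(S)|^2=4/\pi^2<1$. Add the empty set to the class, with $\gamma_\varnothing=0$.

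A point enclosed by exactly one of $\gamma_S$ and $\gamma_{S'}$ has different winding numbers for the two curves. It therefore lies in the image of the homotopy $(s,t)\mapsto(1-s)\gamma_S(t)+s\gamma_{S'}(t)$ on $[0,1]^2$. The Jacobian of this map is at most $2|\gamma_S(t)-\gamma_{S'}(t)|$ in absolute value. Hence
$$
\frac{|S\triangle S'|}{P_1P_2}\le2\int_0^1|\gamma_S-\gamma_{S'}|\,dt\le2\|c(S)-c(S')\|.\tag{5}
$$
In particular, distinct sets have coefficient sequences at distance at least $\frac12(n+1)^{-4}$.

Put $X_{c(S)}=\varepsilon(S)/\sqrt{P_1P_2}$. The left side of (5) is exactly $\mathbb E(X_{c(S)}-X_{c(S')})^2$. So Lemma 4 applies with $K=\lceil7\log(n+1)\rceil$.

**Conclusion.** Since $(n+1)^6e^{-K}\le\frac12$, a union bound over the classes gives
$$
\mathbb P\{D(\varepsilon)\le C_DL_n^{3/4}\}\ge\tfrac12.
$$
A set $S$ meets at most $P_k(S)/2$ lattice lines parallel to $e_k$. Hence $|S|\le P_1(S)P_2(S)/4$, and $D$ is $\frac12$-Lipschitz by Cauchy–Schwarz.

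Gaussian concentration [12] states that if $\Phi$ is an $\ell$-Lipschitz function of a standard Gaussian vector and $\mathbb P\{\Phi\le M\}\ge\frac12$, then $\mathbb P\{\Phi>M+u\}\le e^{-u^2/(2\ell^2)}$ for $u>0$. Taking $\Phi=D$ and $u=\sqrt{\frac12\log(1/\delta)}$ proves Theorem 2. ∎

## 4. Two consequences

### Level-set geometry

A set is *corner-monotone* from a corner of $R$ if it is closed under coordinate steps toward that corner. The next result contains [1, Theorem 3.3]. On the event of Theorem 2 it gives [1, Theorem 1.2 and Corollary 4.2]. Like Zhang, we count violations of monotonicity and use dyadic strips, but we need no rearrangement of the level set.

**Theorem 5.** *Let $x$ be a local estimate on $R=[m]^2$, with $m\ge4$ and $\lambda\ge D=D(y)$. Let*
$$
t\ge1000\Big(\frac\lambda m+\frac{L_m^2D^2}{\lambda}\Big).
$$
*Then the part of $\{|x|>t\}$ in each quadrant is corner-monotone from that quadrant's corner, and $x$ has constant sign on it. The set $\{|x|\le t\}$ is connected, contains the middle rows and columns, and meets every row and column in an interval.*

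*Proof.* Put $L=L_m$, $h=\lfloor m/2\rfloor$ and $a=(88LD/t)^2$. By AM–GM, $t\ge2000LD/\sqrt m$, so $a\le h$. Theorem 1 gives $|x_v|\le t/2+44LD/\sqrt{d_1(v)d_2(v)}$. Therefore
$$
|x_v|>t\quad\Longrightarrow\quad d_1(v)d_2(v)<a.\tag{6}
$$
In particular, $|x|\le t$ on the rows and columns numbered $h,\dots,m+1-h$.

Let $A=\{v\in[h-1]^2:x_v>t\}$. A *run* is a maximal segment of $A$ in a row or column. Call a run *detached* if it does not start at coordinate $1$, and let $M$ be the number of detached runs. A detached run ends in two cut edges. Any other run ends in one cut edge and one uncut edge. Since $\langle x,\mathbf 1_A\rangle\ge0$, Lemma 3 with $f=\mathbf 1_A$ gives
$$
\lambda M\le y(A).
$$

Split $A$ into the strips $A_l=\{v\in A:2^l\le v_1<2^{l+1}\}$. At most $2L$ of them are nonempty. By (6), a nonempty strip meets at most $2^l$ rows and at most $a2^{-l}$ columns, and both bounds are at least $1$. Each line contains at most one run that is not detached. Thus
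$$
P_1(A_l)P_2(A_l)\le4(a2^{-l}+M)(2^l+M)\le4a(1+M)^2.
$$
Summing over the strips,
$$
\lambda M\le y(A)\le4LD\sqrt a\,(1+M)=\frac{352L^2D^2}{t}(1+M)<\frac\lambda2(1+M).
$$
Hence $M=0$, so $A$ is corner-monotone.

The same holds at every corner and for $-x$. A nonempty corner-monotone set contains its corner, so only one sign occurs in each quadrant. Finally, each row or column meets $\{|x|\le t\}$ in an interval containing its middle. These intervals all meet the central cross, so the set is connected. ∎

### Mean squared error

Suppose $\theta$ is constant on each of $\nu$ rectangles that partition $[n]^2$, with side lengths $a_i\le b_i$. Let $N=n^2$, take $\delta=n^{-4}$, and fix $\lambda\ge\sigma\kappa$. Note that $1\le\kappa\lesssim L_n^{3/4}$.

On the $i$th rectangle,
$$
\sum_v\frac1{d_1(v)d_2(v)}\le4L_n^2,\qquad\sum_v\frac1{\min(d_1(v),d_2(v))^2}\le7b_i.
$$
Square and sum the bound of Theorem 2. By (1) and Cauchy–Schwarz, the exceptional event contributes $\lesssim N(\sigma^2\sqrt\delta+\lambda^2\delta)\lesssim\lambda^2$. Therefore
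$$
\mathbb E\|\hat\theta^\lambda-\theta\|_2^2\lesssim\sum_{i=1}^\nu\Big(\lambda^2\frac{b_i}{a_i}+\sigma^2L_n^{11/2}+\frac{\sigma^4L_n^5\,b_i}{\lambda^2}\Big).
$$
If $b_i/a_i\le\rho$ for all $i$, then $\sum_ib_i\le\sqrt{\rho\nu N}$ by Cauchy–Schwarz. The choice $\lambda=C\sigma L_n^{5/4}(N/\nu)^{1/8}$, with $C$ a large universal constant, gives
$$
\frac1N\,\mathbb E\|\hat\theta^\lambda-\theta\|_2^2\lesssim\rho\sigma^2L_n^{5/2}\Big(\frac\nu N\Big)^{3/4}+\sigma^2L_n^{11/2}\,\frac\nu N.
$$
These two bounds recover [1, Corollary 4.6].

## References

1. T. Zhang, *Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising*, arXiv:2611.40270 (2026).
2. T. Zhang and S. Chatterjee, *Element-wise estimation error of generalized fused lasso*, Bernoulli 29 (2023).
3. J.-C. Hütter and P. Rigollet, *Optimal rates for total variation denoising*, COLT 2016, PMLR 49, 1115–1146.
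4. S. Chatterjee and S. Goswami, *New risk bounds for 2D total variation denoising*, arXiv:1902.01215.
5. S. Chatterjee and D. Ghoshal, *Pointwise minmax representations for total variation denoising on graphs*, arXiv:2611.25287 (2026).
6. T. Leighton and P. Shor, *Tight bounds for minimax grid matching with applications to the average case analysis of algorithms*, Combinatorica 9 (1989), 161–187.
7. J. Ding and M. Wirth, *Correlation length of the two-dimensional random field Ising model via greedy lattice animal*, arXiv:2011.08768.
8. M. Talagrand, *Matching theorems and empirical discrepancy computations using majorizing measures*, J. Amer. Math. Soc. 7 (1994), 455–537; and *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014.
9. X. Cheng, F. Otto and M. Palmieri, *Asymptotics of a planar isoperimetric problem with a white-noise volume term*, arXiv:2609.08726 (2026).
10. A. Chambolle and J. Darbon, *On total variation minimization and surface evolution using parametric maximum flows*, Int. J. Comput. Vis. 84 (2009).
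11. F. Ortelli and S. van de Geer, *Prediction bounds for higher order total variation regularized least squares*, arXiv:1904.10871.
12. M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.
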